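\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Pre}{Preper}
\DeclareMathOperator{\disc}{disc}
\newcommand{\hhat}{\hat{h}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newtheorem*{ques*}{Question}
\newtheorem*{rem}{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\O{\mathcal{O}}
\def\p{\mathfrak{p}}
\def\m{\mathfrak{m}}

\begin{document}
\title{Determination of rational preperiodic points in polynomial and subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
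Let $f:\P^N\to\P^N$ be a morphism over a number field $K$, given by $L$ bits. For fixed $N$ and $[K:\Q]$, this article gives a deterministic algorithm that finds all $K$-rational preperiodic points of $f$ in time $L^{O(L^{(N-1)/(N+1)})}$. This is polynomial for $N=1$ and subexponential for every $N$. A second algorithm runs in polynomial time in every dimension and can miss only points that land on a cycle which is degenerate to very high order in at least two directions. Assuming a zero-free half-plane for Dedekind zeta functions, the case $N=1$ is solved in polynomial time with no restriction on $K$.
\end{abstract}

\maketitle

Consider a number field $K$ and a morphism $f:\P^N\to\P^N$ over $K$ of algebraic degree $d\geq 2$. The points $P\in\P^N(K)$ for which the sequence
\begin{equation*}
P,\ f(P),\ f^2(P),\ \ldots
\end{equation*}
eventually repeats are the \emph{rational preperiodic points} of $f$. They form a set $\Pre(f,K)$ of bounded height \cite{Northcott}, so they can be found by exhaustive search. That search takes time exponential in the number of digits of the coefficients of $f$.

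Hutz \cite{Hutz} gave an algorithm that is far faster in practice. It restricts the possible periods by reduction modulo good primes, lifts the periodic points $p$-adically, and then takes preimages. Its worst case is still exponential, already for quadratic polynomials over $\Q$ (Example \ref{ex_exp}). The algorithm of Doyle, Faber, and Krumm \cite{DFK} for quadratic polynomials rests on listing elements of bounded height. This leaves the following question.

\begin{ques*}
For fixed $N$, can $\Pre(f,K)$ be computed in polynomial time?
\end{ques*}

Good bounds are known for the periods \cite{MS,Hutz2} and, in dimension one, for the number of points \cite{Baker,Benedetto}. They do not answer the question, because the equation $f^n(P)=P$ has degree exponential in $n$. For fixed $d$ and $[K:\Q]$, a positive answer would follow from the uniform boundedness conjecture of Morton and Silverman \cite{MS}, which is open even for quadratic polynomials over $\Q$. Zhang \cite{Zhang} recently proved uniform boundedness for $z^d+c$ with $d\geq4$ over each number field, and his introduction surveys the known bounds. We know of no earlier unconditional subexponential algorithm for general $f$, even for $N=1$ and $K=\Q$.

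For fields of fixed degree, we answer the question positively for $N=1$ and give a subexponential algorithm for every $N$ (Theorem \ref{thm_all}). For every $N$ we also obtain polynomial time, provided the rational cycles satisfy a weak bound on their multiplicities (Theorem \ref{thm_curve}). Theorem \ref{thm_field} treats fields of unbounded degree. In all three results $d$ is part of the input. We do not obtain polynomial time for every map when $N\geq2$.

The main tool is a version of Coppersmith's lattice method \cite{Coppersmith,CH}, arranged like the determinant method of Bombieri--Pila and Heath-Brown \cite{BP,HB}. In place of monomials we use products of coordinates of the iterates of $f$. Baker \cite{Baker} introduced such products on $\P^1$, and Looper \cite{Looper} on $\P^N$, in order to bound Green's functions. The link between Coppersmith's method and capacity theory is explained in \cite{CHHS}.

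Section \ref{sect_problem} states the results and fixes notation. Section \ref{sect_algorithm} gives the algorithm for an arbitrary morphism. Section \ref{sect_mult} gives the polynomial time algorithms for cycles of bounded multiplicity. Section \ref{sect_next} describes the case that remains open.

\section{Discussion of the problem}\label{sect_problem}

The field is given as $K=\Q(\alpha)$, where $\alpha$ is a root of a monic irreducible polynomial $m$ over $\Z$ of degree $D$. Put $R=\Z[\alpha]$. Elements of $K$ are written in the basis $1,\alpha,\ldots,\alpha^{D-1}$. The map is given by forms $F=(F_0,\ldots,F_N)$ of degree $d$ over $R$ with no common zero in $\P^N(\overline K)$. Let $\tau$ bound the bit length of $d$ and of every integer in this description, and put
\begin{equation*}
L=Dd^N\tau.
\end{equation*}
Up to a factor depending on $N$, this is the length of the input when each integer is allotted $\tau$ bits. All algorithms are deterministic, and time is counted in bit operations.

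\begin{exmp}\label{ex_exp}
Let $f(z)=z+cz^2$ with $c\in\Z$, and let $p\nmid c$. The fixed point $0$ has multiplier $1$, so the algorithm of \cite{Hutz} tries all lifts of it, up to a modulus $p^{\ell}>c^2$. The congruence $f(z)\equiv z\pmod{p^\ell}$ has $p^{\lfloor \ell/2\rfloor}\geq \abs{c}/\sqrt p$ solutions. For small $p$ this is exponential in the length of $c$.
\end{exmp}

\begin{thm}\label{thm_all}
Fix $N$ and $D$. There is an algorithm that, given $K$ and $f$, computes $\Pre(f,K)$ in time
\begin{equation*}
L^{O\left(L^{(N-1)/(N+1)}\right)}.
\end{equation*}
In particular, it runs in polynomial time for $N=1$.
\end{thm}

\begin{defn}
Let $P$ have minimal period $n$. Let $I_P$ be the ideal of the local ring at $P$ generated, in affine coordinates $z$, by the components of $f^n(z)-z$. The \emph{multiplicity} $a_P$ is the colength of $I_P$. The \emph{sectional multiplicity} $b_P$ is the least colength of the restriction of $I_P$ to a hyperplane through $P$, defined over $\overline K$.
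\end{defn}

Thus $a_P$ is the coefficient of $P$ in the cycle $\Phi_n(f)$ of \cite{Hutz}, and $b_P\leq a_P$. We have $b_P=1$ exactly when the kernel of $df^n_P-\mathrm{id}$ has dimension at most one, however large $a_P$ may be. For $N=2$, the number $b_P$ is the order of vanishing of $f^n(z)-z$ at $P$.

\begin{thm}\label{thm_curve}
Fix $N$ and $D$. There is an algorithm that, given $K$, $f$, and an integer $\mu\geq1$, runs in time $(L\mu)^{O(1)}$ and returns a subset of $\Pre(f,K)$. This subset contains every rational preperiodic point whose orbit contains a periodic point $P$ with $b_P\leq\mu$.
\end{thm}

To let $D$ grow we need a prime of small norm. We use the following hypothesis.
\begin{enumerate}
\item[(Q)] There is an $\epsilon>0$ such that no Dedekind zeta function vanishes in $\Re s>1-\epsilon$.
\end{enumerate}
It is a weak form of the generalized Riemann hypothesis. Building on work of OpenAI, Cureton and Thorner have announced a proof with $\epsilon=1/6000$; see \cite{FSW}. Given their result, the next theorem is unconditional.

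\begin{thm}\label{thm_field}
Fix $N$ and assume \textup{(Q)}. The following hold with constants independent of $K$.
\begin{enumerate}
\item In time $(L\mu)^{O(1)}$ one can compute a subset of $\Pre(f,K)$ that contains every rational preperiodic point whose orbit contains a periodic point $P$ with $a_P\leq\mu$.
\item For $N=1$, one can compute $\Pre(f,K)$ in time $L^{O(1)}$.
\end{enumerate}
\end{thm}

\subsection{Conventions}
Implied constants depend only on $N$, except where $D$ has been fixed or (Q) is in use. The \emph{size} of an element, polynomial, or matrix over $K$ is the length of its dense representation. The size of $\xi\in K$ and its absolute logarithmic height $h(\xi)$ are each bounded by a polynomial in the other and $L$. We use the standard polynomial time algorithms for linear algebra over $\Z$, $K$, and $K[t]$, for resultants and greatest common divisors, and for factoring in $K[X]$ \cite{Lenstra}.

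Each absolute value $\abs{\cdot}_v$ extends a standard one on $\Q$ and has weight $n_v=[K_v:\Q_v]/D$. We write $\norm{\cdot}_v$ for the maximum norm. At infinite places, $\abs{\alpha^j}_v\leq\omega:=2^{D(\tau+1)}$ for $0\leq j<D$.

\subsection{Heights and good primes}
Put $E=(N+1)(d-1)$. By Macaulay's theorem \cite{Macaulay}, every form of degree greater than $E$ lies in the ideal $(F_0,\ldots,F_N)$. As in \cite{Hutz}, this gives a height bound.

\begin{lem}\label{lem_null}
In time $L^{O(1)}$ one can compute integers $\Delta\geq1$ and $A\geq\omega$ such that $h_0:=\log(\Delta A)=O(DL)$ and
\begin{equation*}
\norm{F(x)}_v\geq c_v^{-1}\norm{x}_v^d
\end{equation*}
for all $v$ and $x$. Here $c_v=\abs{\Delta}_v^{-1}$ for finite $v$, and $c_v=A$ for infinite $v$.
\end{lem}

\begin{proof}
We solve $\Delta x_i^{E+1}=\sum_jA_{ij}F_j$ for forms $A_{ij}$ over $R$. In coordinates this is a linear system with $O(Dd^N)$ equations and unknowns. Its matrix does not depend on $i$ and has integer entries of bit length $O(D\tau)$. Take for $\Delta$ the absolute value of a maximal nonzero minor. By Cramer's rule, $\Delta$ and the coordinates of a solution have bit length $O(DL)$. Let $A$ be $\omega$ times the sum of the absolute values of these coordinates. The bound follows from the triangle inequality.
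\end{proof}

Let $G_v(x)=\lim_j d^{-j}\log\norm{F^j(x)}_v$. Then $G_v(F(x))=dG_v(x)$, and $\sum_vn_vG_v(x)$ is the canonical height $\hhat_f(P)$ of the point $P$ with coordinates $x$. Iterating Lemma \ref{lem_null} gives
\begin{equation}\label{eq_green}
\log\norm{x}_v\leq G_v(x)+\frac{\log c_v}{d-1},\qquad\text{where}\quad \sum_vn_v\log c_v=h_0.
\end{equation}
In particular, preperiodic points have height at most $h_0$.

\begin{defn}
A prime $\p$ of $K$ is \emph{admissible} if it lies over a prime $p\nmid\Delta\disc(m)$.
\end{defn}

For such a prime, let $q$ be its norm and $\O$ the valuation ring of $K_\p$. Then $p$ is a uniformizer, $n_\p\log\abs{p}_\p=-(\log q)/D$, and $R$ surjects onto every $\O/p^M\O$. Moreover $\norm{F(x)}_\p=\norm{x}_\p^d$, so $f$ has good reduction and $G_\p=\log\norm{\cdot}_\p$. We find the primes over $p$ by factoring $m$ modulo $p$ with Berlekamp's algorithm, in time $(Lp)^{O(1)}$.

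\begin{lem}\label{lem_primes}
\mbox{}
\begin{enumerate}
\item For every $X\geq1$ there is an admissible prime with $X<p=O(X+DL)$, and $q\leq p^D$.
\item Under \textup{(Q)} there is an admissible prime with $q=L^{O(1)}$, uniformly in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\log\abs{\Delta\disc(m)}=O(DL)$, so (1) follows from Chebyshev's estimates.

For (2), assume $\epsilon\leq1/2$. For $1-\epsilon/2\leq\Re s\leq2$, the function $\zeta_K'/\zeta_K(s)+1/(s-1)$ differs from the sum of $1/(s-\rho)$ over the nontrivial zeros with $\abs{\Im(\rho-s)}\leq1$ by
\begin{equation*}
O\big(\log\abs{\disc K}+D\log(\abs{\Im s}+2)\big),
\end{equation*}
and the number of these zeros obeys the same bound \cite[Lemmas 5.4 and 5.6]{LO}. By (Q), each term of the sum is $O(1/\epsilon)$. Move the integral of $-\frac{\zeta_K'}{\zeta_K}(s)\frac{X^s}{s(s+1)}$ from $\Re s=2$ to $\Re s=1-\epsilon/2$. With $\Lambda_K$ the von Mangoldt function, we get
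\begin{equation*}
\sum_{\mathrm{N}\mathfrak a\leq X}\Lambda_K(\mathfrak a)\left(1-\frac{\mathrm{N}\mathfrak a}{X}\right)=\frac X2+O_\epsilon\big(DLX^{1-\epsilon/2}\big).
\end{equation*}
There are $O(D^2L)$ inadmissible primes, and the powers of each contribute at most $\log X$. So an admissible prime contributes once $X$ is a large enough fixed power of $L$.
\end{proof}

\section{Algorithm for an arbitrary morphism}\label{sect_algorithm}

The algorithm has three steps.
\begin{enumerate}
\item Choose an admissible prime and cover $\P^N(K_\p)$ by small polydiscs.
\item For each polydisc, use lattice reduction to produce forms that vanish at all its rational preperiodic points. Continue until these forms have few common zeros.
\item Find the common zeros and test each one.
\end{enumerate}

\subsection{Auxiliary forms}
For $n\geq1$ let $K[x]_n$ be the space of forms of degree $n$, and put $J=\lfloor\log_dn\rfloor$. Let $S_n$ be the set of products
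\begin{equation*}
s(x)=\prod_{j=0}^{J}M_j(F^j(x)),
\end{equation*}
where each $M_j$ is a monomial of degree at most $E$ and $\sum_jd^j\deg M_j=n$. The next lemma is a variant of the construction in \cite[\S\S2.2, 3.1]{Looper}. Its point is that the error term grows like $\log n$, whereas for monomials it grows like $n$.

\begin{lem}\label{lem_forms}
The set $S_n$ spans $K[x]_n$ and can be computed in time $(Ln)^{O(1)}$. Each $s\in S_n$ has coefficients in $R$ and satisfies
\begin{equation*}
\log\abs{s(x)}_v\leq nG_v(x)+(N+1)(1+\log_2n)\log c_v .
\end{equation*}
\end{lem}

\begin{proof}
By repeated use of Macaulay's theorem, $K[x]_n$ is spanned by products $M_0(x)M(F(x))$, where $M_0$ and $M$ are monomials and $\deg M_0\leq E$. Since $\deg M\leq n/d$, we may expand $M$ by induction on the degree. Hence $S_n$ spans.

The set has at most $(E+1)^{(N+1)(J+1)}=(dn)^{O(1)}$ elements, and the iterates $F^j$ with $d^j\leq n$ have size $(Ln)^{O(1)}$. Finally, \eqref{eq_green} applied to $F^j(x)$ gives
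\begin{equation*}
\log\abs{M_j(F^j(x))}_v\leq d^j(\deg M_j)G_v(x)+(N+1)\log c_v,
\end{equation*}
and we sum over $j$.
\end{proof}

\begin{lem}\label{lem_finite}
A subspace $W\subseteq K[x]_n$ of codimension at most $n$ has at most $n$ common zeros in $\P^N(K)$. They can be found in time polynomial in $L$, $n$, and the size of a basis of $W$.
\end{lem}

\begin{proof}
Any $n+1$ points impose independent conditions on $K[x]_n$, as one sees from products of linear forms. This gives the bound. For $i\neq j$, the forms of degree $n$ in $x_i,x_j$ span a space of dimension $n+1$, so linear algebra finds a nonzero one in $W$. Factoring it gives at most $n$ possible values of $x_i/x_j$ at a common zero with $x_j\neq0$. We try all combinations of these values.
\end{proof}

Fix an admissible prime and integers $\theta,\ell\geq1$.

\begin{defn}
For $1\leq k\leq N$, a \emph{$k$-chart} is a polynomial map $\gamma:\A^k\to\A^{N+1}$ over $R$ with one coordinate equal to $1$. A point of $\P^N(K)$ \emph{lies on $\gamma$} if it has coordinates $x\in(K\cap\O)^{N+1}$ with
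\begin{equation*}
x\equiv\gamma(u)\pmod{p^{\theta\ell}}\qquad\text{for some }u\in p^\theta\O^k.
\end{equation*}
The \emph{standard charts} are the maps $u\mapsto(1,a+u)$, with the $1$ in any position and with $a\in R^N$ running through representatives of $(\O/p^\theta\O)^N$.
\end{defn}

There are $(N+1)q^{N\theta}$ standard charts, and every point of $\P^N(K)$ lies on one of them.

Call a vector in a lattice $\Lambda$ of rank $\rho$ \emph{$\eta$-short} if it is nonzero and has Euclidean length at most $\eta(\det\Lambda)^{1/\rho}$. By Minkowski's theorem, $\sqrt\rho$-short vectors exist. The LLL algorithm \cite{LLL} finds a $2^{\rho/2}$-short vector in polynomial time.

\begin{prop}\label{prop_sieve}
Let $\gamma$ be a $k$-chart and put $r=2\ell^k$. Let $B\geq0$ and $\eta\geq\sqrt{Dr}$ satisfy
\begin{equation}\label{eq_sieve}
\frac{\theta\ell\log q}{2D}>rB+(N+2)(1+\log_2r)h_0+\log(\eta Dr).
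\end{equation}
Then there is a list of at most $r$ points that contains every $P\in\P^N(K)$ on $\gamma$ with $\hhat_f(P)\leq B$. Given a subroutine that finds $\eta$-short vectors in sublattices of $\Z^{Dr}$ of full rank, the list can be computed in time polynomial in $L$, $\theta$, $\ell$, $\log q$, and the size of $\gamma$.
\end{prop}

\begin{proof}
We build a subspace $W\subseteq K[x]_r$ of forms vanishing at all such $P$, starting from $W=0$. Suppose that $W$ has codimension at least $r$. Choose $s_1,\ldots,s_r\in S_r$ that are linearly independent modulo $W$. Let $\Lambda\subseteq R^r=\Z^{Dr}$ be the set of $(\xi_1,\ldots,\xi_r)$ such that all terms of degree less than $\ell$ in $\sum_i\xi_is_i(\gamma(u))$ have coefficients in $p^{\theta\ell}\O$. There are at most $\ell^k=r/2$ such terms, so $\det\Lambda\leq q^{\theta\ell r/2}$.

Compute a basis of $\Lambda$, take an $\eta$-short vector, and put $\sigma=\sum_i\xi_is_i$. Then $\sigma\notin W$, the $\xi_i$ are algebraic integers, and at each infinite place
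\begin{equation*}
\sum_i\abs{\xi_i}_v\leq\omega Dr\eta\,q^{\theta\ell/(2D)}.
\end{equation*}

Let $P$ lie on $\gamma$, with $x$ and $u$ as in the definition, and let $\hhat_f(P)\leq B$. Terms of degree at least $\ell$ in $u$ are divisible by $p^{\theta\ell}$, so $\sigma(x)\equiv0\pmod{p^{\theta\ell}}$. Also $G_\p(x)=0$ and $c_\p=1$. Use this congruence at $\p$ and Lemma \ref{lem_forms} at all other places. If $\sigma(x)\neq0$, the product formula gives
\begin{equation*}
0\leq-\frac{\theta\ell\log q}{D}+rB+(N+1)(1+\log_2r)h_0+\log(\omega Dr\eta)+\frac{\theta\ell\log q}{2D}.
\end{equation*}
Since $\log\omega\leq h_0$, this contradicts \eqref{eq_sieve}. So $\sigma(x)=0$, and we add $\sigma$ to $W$.

After at most $\binom{r+N}{N}$ steps, $W$ has codimension less than $r$. Each generator $\sigma$ has polynomial size, independently of the earlier steps, because \eqref{eq_sieve} implies $\eta<q^{\theta\ell}$. Lemma \ref{lem_finite} now produces the list.
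\end{proof}

\subsection{Rational preperiodic points}
A crude count of the points is enough to control the remaining steps.

\begin{cor}\label{cor_count}
Let $q$ be the norm of an admissible prime. There is a computable bound $\Pi=q^NL^{O(1)}$ with the following properties.
\begin{enumerate}
\item $\#\Pre(f,K)\leq\Pi$.
\item One can decide whether $P\in\P^N(K)$ is preperiodic in time polynomial in $L$, $\Pi$, and the size of $P$.
\item Given a subset of $\Pre(f,K)$, one can find all its iterated rational preimages in time $(L\Pi)^{O(1)}$.
\end{enumerate}
\end{cor}

\begin{proof}
\mbox{}
\begin{enumerate}
\item Take $k=N$, $\theta=1$, $B=0$, and $\eta=\sqrt{Dr}$. Then \eqref{eq_sieve} holds when $\ell$ is a large enough fixed power of $L$. The standard charts give the bound $\Pi=(N+1)q^Nr$.
\item Compute $P,f(P),\ldots,f^\Pi(P)$, scaling one coordinate of each to $1$. Reject as soon as a point has size too large for a point of height at most $h_0$. Otherwise, accept exactly when there is a repetition.
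\item Let $Q$ be preperiodic, say with $Q_0=1$. The $N$ forms $F_i-Q_iF_0$ cut out the finite set $f^{-1}(Q)$, so they form a regular sequence. The Hilbert function of the quotient by them is therefore at most $d^N$. Apply Lemma \ref{lem_finite} to the part of their ideal of degree $d^N$. This has to be done for at most $\Pi$ points $Q$, each of height at most $h_0$. \qedhere
\end{enumerate}
\end{proof}

We also need block reduction. For $\rho>\beta\geq2$, the algorithm of Micciancio and Walter (\cite{MW}, see \cite[\S2.4]{ALNS}) finds a $2\beta^{(\rho-1)/(2\beta-2)}$-short vector in an integer lattice of rank $\rho$. It takes polynomial time, apart from polynomially many exact shortest vector computations in rank $\beta$. Kannan's algorithm \cite{Kannan} performs each of these in time $\beta^{O(\beta)}$ times a polynomial.

\begin{proof}[Proof of Theorem \ref{thm_all}]
Since $D$ is fixed, $h_0=O(L)$, and Lemma \ref{lem_primes} gives an admissible prime with $q=L^{O(1)}$. Take $k=N$, $B=0$, and
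\begin{equation*}
\beta=2\left\lceil L^{(N-1)/(N+1)}\right\rceil,\qquad \ell=\left\lceil L^{2/(N+1)}\right\rceil,\qquad r=2\ell^N.
\end{equation*}
Then $\beta\ell\geq L$ and $\beta<r=O(\beta L)$. Block reduction allows a value of $\eta$ with $\log\eta=O(L\log L)$. So the right side of \eqref{eq_sieve} is $O(L\log L)$.

Let $\theta$ be the least integer with $q^\theta\geq L^{C\beta}$. The left side of \eqref{eq_sieve} is then at least $CL(\log L)/(2D)$, so the inequality holds for a large constant $C$. There are $L^{O(\beta)}$ standard charts, and Proposition \ref{prop_sieve} treats each in time $\beta^{O(\beta)}L^{O(1)}$. The resulting lists contain $\Pre(f,K)$, and Corollary \ref{cor_count}(2) removes the other points.
\end{proof}

\begin{rem}
For $N=1$ we have $r=2\ell$, so the term $rB$ is absorbed by multiplying $q^\theta$ by $e^{4DB}$. Thus, for fixed $D$, a list containing all points of $\P^1(K)$ of canonical height at most $B$ can be computed in time $(Le^B)^{O(1)}$.
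\end{rem}

\begin{cor}\label{cor_np}
Fix $N$ and $D$. The statement that a given list equals $\Pre(f,K)$ has, when true, a certificate that can be checked in polynomial time. In particular, deciding whether $\#\Pre(f,K)$ exceeds a given integer is in $\mathrm{NP}\cap\mathrm{coNP}$.
\end{cor}

\begin{proof}
Use the parameters of Corollary \ref{cor_count}(1) with $q=L^{O(1)}$. The certificate is the sequence of $\sqrt{Dr}$-short vectors. The verifier runs the algorithm, reads each vector from the certificate, and checks that it is a short vector of the required lattice.
\end{proof}

\section{Periodic points of bounded multiplicity}\label{sect_mult}

By Corollary \ref{cor_count}, to prove Theorems \ref{thm_curve} and \ref{thm_field} it is enough to compute a list that contains the periodic points in question. Their periods are at most $\Pi$. We cannot write down $f^n$ for $n$ this large, but we can compute its $\p$-adic Taylor series to polynomial precision. We show that this truncation locates $P$ when $a_P$ is small. When $b_P$ is small it places $P$ on a $1$-chart, and there LLL is strong enough for \eqref{eq_sieve}.

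In this section $\abs{\cdot}$ and $\norm{\cdot}$ refer to an admissible prime $\p$ and are extended to $\C_p$.

\subsection{Two subroutines}

\begin{lem}\label{lem_discs}
Let $\Omega\in K[X]$ be nonzero and $T\geq1$. For each $0\leq j\leq T$, there are at most $\deg\Omega$ classes $c\in\O/p^j\O$ such that $\Omega$ has a root $X\in\C_p$ with $\abs{X-c}\leq\abs{p}^j$. They can be listed in time polynomial in $L$, $q$, $T$, and the size of $\Omega$.
\end{lem}

\begin{proof}
Different classes give disjoint discs, which proves the bound. A disc has no root exactly when the constant term of $\Omega(c+p^jX)$ is larger in absolute value than every other coefficient. To pass from $j$ to $j+1$, test the $q$ lifts of each listed class.
\end{proof}

\begin{lem}\label{lem_recon}
For $H\geq1$ there is a bound $T_0=(LH)^{O(1)}$, independent of $\p$, such that any $\xi\in K\cap\O$ with $h(\xi)\leq H$ can be recovered from its class modulo $p^{T_0}$ in time polynomial in $L$, $H$, and $\log q$.
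\end{lem}

\begin{proof}
The pairs $(\xi_1,\xi_2)\in R^2$ with $\xi_1\equiv\xi_2\xi\pmod{p^{T_0}}$ form a lattice of index $q^{T_0}$. LLL finds a nonzero pair of length at most $2^Dq^{T_0/(2D)}$. If $\xi_1-\xi_2\xi\neq0$, the product formula gives
\begin{equation*}
\frac{T_0\log q}{2D}\leq H+\log(2^{D+1}D\omega).
\end{equation*}
Choose $T_0$ so that this fails for all $q\geq 2$. Then $\xi=\xi_1/\xi_2$.
\end{proof}

\subsection{Local equations}
Let $k\in\{0,1\}$ with $N'=N-k\geq1$, and let $\nu\geq1$ be an integer.

\begin{defn}
A \emph{local datum} consists of an integer $1\leq n\leq\Pi$, one of the $N+1$ standard affine patches, with coordinates $z$, and a representative $a\in R^N$ of a residue class in that patch which is fixed by the reduction of $f^n$. For $k=0$ put
\begin{equation*}
y=z-a,\qquad e=f^n(z)-z.
\end{equation*}
For $k=1$ the datum also includes integers $\lambda_2,\ldots,\lambda_N$ and an $(N-1)\times N$ integer matrix $\kappa$, with all entries between $0$ and $(\nu+1)^N$. In this case put
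\begin{equation*}
t=(z_1-a_1)+\sum_{i\geq2}\lambda_i(z_i-a_i),\qquad y=(z_i-a_i)_{i\geq2},\qquad e=\kappa\cdot(f^n(z)-z).
\end{equation*}
\end{defn}

We treat both cases together, omitting $t$ when $k=0$, and number the coordinates of $y$ from $1$ to $N'$. With one representative for each residue class, there are $(\Pi q\nu)^{O(1)}$ local data. By good reduction, the denominator of $f^n$ is a unit at $a$, so $e\in\O[[t,y]]^{N'}$. The terms of $e$ of degree less than $M$ can be computed modulo $p^M$ in time polynomial in $L$, $n$, $M$, and $\log q$. For this, apply $F$ to truncated series $n$ times and then divide.

\begin{defn}
Let $P\in\P^N(K)$ satisfy $f^n(P)=P$ and lie in the residue class of $a$. Its coordinates $(t_0,y_0)$ then lie in $p\O$. The datum \emph{isolates} $P$ if the components of
\begin{equation*}
g(w)=e(t_0,y_0+w)
\end{equation*}
generate an ideal of $K[[w]]$ that contains $\m^\nu$, where $\m$ is the maximal ideal.
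\end{defn}

\begin{lem}\label{lem_isolate}
Let $P\in\P^N(K)$ be periodic. If $a_P\leq\mu$, then $P$ is isolated by a datum with $k=0$ and $\nu=\mu$. If $N\geq2$ and $b_P\leq\mu$, then $P$ is isolated by a datum with $k=1$ and $\nu=\mu^{N-1}$.
\end{lem}

\begin{proof}
Take for $n$ the minimal period, and take a patch in which $P$ is integral. If $I$ is an ideal and $I+\m^{\nu+1}$ has colength at most $\nu$, then two consecutive ideals $I+\m^i$ with $0\leq i\leq\nu+1$ coincide. Nakayama's lemma then gives $\m^\nu\subseteq I$. This proves the first assertion. It also shows that having colength at most $\nu$ is a lower bound on the rank of a matrix, formed from the terms of degree at most $\nu$ of the generators. In particular, it is a Zariski open condition.

Now let $b_P\leq\mu$. By openness, there is a $\lambda$ over $\overline K$ such that the restriction $I$ of $I_P$ to $t=t_0$ has colength at most $\mu$. Then $\m^\mu\subseteq I$, so the Hilbert--Samuel multiplicity of $I$ is at most $\mu^{N-1}$. In a regular local ring of dimension $N-1$ with infinite residue field, $N-1$ general linear combinations of generators of $I$ generate an ideal whose colength is this multiplicity \cite[Theorems 14.13, 14.14, 17.11]{Matsumura}. So $(g)$ has colength at most $\nu$ for some $(\lambda,\kappa)$ over $\overline K$.

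The matrix expressing this condition has at most $(\nu+1)^{N-1}$ rows, one for each monomial in $w$ of degree at most $\nu$. Its entries have degree at most $\nu+1$ in $(\lambda,\kappa)$. A minor witnessing the rank is a nonzero polynomial of degree at most $(\nu+1)^N$. It is therefore nonzero at some point with integer coordinates between $0$ and $(\nu+1)^N$.
\end{proof}

The next lemma is where we use that $P$ is rational over $K$, and not merely over $K_\p$.

\begin{lem}\label{lem_loj}
There is a computable integer $V=(L\Pi\nu)^{O(1)}$, independent of $\p$, such that whenever a datum isolates $P$,
\begin{equation*}
\norm{g(w)}\geq\abs{p}^V\norm{w}^\nu\qquad\text{for all }w\in\C_p^{N'}\text{ with }\norm{w}<\abs{p}^V.
\end{equation*}
\end{lem}

\begin{proof}
We first bound the Taylor coefficients of $f^n$ at $P$. At each point of the orbit, take the coordinates of a standard affine patch and center them at the point, using the given patch at $P$. These points have height at most $h_0$. So $f^n$ is a composite of $n$ maps $\phi$ fixing $0$, each with numerators and a common denominator over $R$ of size $L^{O(1)}$. We may assume that the constant term of each denominator is a positive rational integer.

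Let $U$ be a common multiple of these $n$ integers that exceeds twice the sum of the absolute values of all the coefficients, at every infinite place. We can take $\log U=nL^{O(1)}$. Then the series $\phi(Uz)$ has coefficients in $R$, and $\norm{\phi(z)}_v\leq U\norm{z}_v$ when $v$ is infinite and $\norm{z}_v\leq1/U$. By induction, the composite evaluated at $U^nz$ has coefficients in $R$, and the composite is bounded by $1$ on $\norm{z}_v\leq U^{-n}$. Hence its coefficients of degree $j$ lie in $U^{-nj}R$, and by Cauchy's inequality their conjugates are at most $U^{nj}$. It follows that the terms of $g$ of degree at most $\nu$ have size $(L\Pi\nu)^{O(1)}$. These terms do not depend on $\p$ or $a$.

Since $\m^\nu\subseteq(g)$, Cramer's rule gives a positive integer $c$ and polynomials $A_{ij}\in R[w]$ with
\begin{equation*}
cw_i^\nu\equiv\sum_jA_{ij}g_j\pmod{\m^{\nu+1}},\qquad \log_2c\leq V=(L\Pi\nu)^{O(1)}.
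\end{equation*}
The difference of the two sides has coefficients in $\O$, because $g$ does. So for $\norm{w}<1$,
\begin{equation*}
\abs{p}^V\norm{w}^\nu\leq\abs{c}\norm{w}^\nu\leq\max\big(\norm{g(w)},\norm{w}^{\nu+1}\big).
\end{equation*}
For $0<\norm{w}<\abs{p}^V$, the second entry of the maximum is smaller than the left side.
\end{proof}

Let $T>V$ be an integer, and put
\begin{equation}\label{eq_precision}
M=V+T\nu+1,\qquad\delta=M^{N'}.
\end{equation}
Discard the terms of $e_j$ of degree at least $M$, replace the other coefficients by elements of $R$ congruent to them modulo $p^M$, and add $p^My_j^M$. Call the resulting polynomial $\tilde e_j$. Adding pure powers to remove excess components is a standard device in elimination theory; compare \cite{Canny}.

The part of $\tilde e_j$ of top degree in $y$ is $p^My_j^M$. So $K[t,y]/(\tilde e)$ is free of rank $\delta$ over $K[t]$, with basis the monomials in $y$ whose exponents are all less than $M$. Let $\chi_i(t,X)$ be the characteristic polynomial of multiplication by $y_i$. Each round of reduction by the $\tilde e_j$ lowers the degree in $y$, so at most $N'M$ rounds give the multiplication matrix. Hence $\chi_i$ can be computed in time polynomial in $L$, $\Pi$, $M$, and $\log q$.

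\begin{prop}\label{prop_root}
If the datum isolates $P$, then for each $i$ the polynomial $\chi_i(t_0,X)$ has a root in $\C_p$ within $\abs{p}^T$ of $y_{0,i}$.
\end{prop}

\begin{proof}
Put $\tilde g(w)=\tilde e(t_0,y_0+w)$. For $\norm{w}\leq\abs{p}$ we have $\norm{\tilde g(w)-g(w)}\leq\abs{p}^M$. In particular, $\norm{\tilde g(0)}\leq\abs{p}^M$. By Lemma \ref{lem_loj}, $\norm{g(w)}>\abs{p}^M$ when $\norm{w}=\abs{p}^T$. So the system
\begin{equation*}
\tilde g(w)=u\,\tilde g(0),\qquad\abs{u}\leq1,
\end{equation*}
has no solution with $\norm{w}=\abs{p}^T$.

The algebra $\mathcal A=\C_p\langle u\rangle[w]/(\tilde g(w)-u\tilde g(0))$ is finite and free over the Tate algebra $\C_p\langle u\rangle$. Its maximal spectrum is covered by the affinoid subdomain $\norm{w}\leq\abs{p}^T$ and the subdomains $\abs{w_j}\geq\abs{p}^T$. The first is disjoint from the others. By Tate's acyclicity theorem, it corresponds to a direct factor of $\mathcal A$. This factor is projective over the domain $\C_p\langle u\rangle$, and it is nonzero because $(u,w)=(1,0)$ is a solution. So its fiber over $u=0$ is nonzero. That gives a zero $w$ of $\tilde g$ with $\norm{w}\leq\abs{p}^T$, and $y_{0,i}+w_i$ is a root of $\chi_i(t_0,X)$.
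\end{proof}

\subsection{Rational periodic points}

\begin{proof}[Proof of Theorem \ref{thm_field}]
\mbox{}
\begin{enumerate}
\item Take an admissible prime with $q=L^{O(1)}$ from Lemma \ref{lem_primes}(2). This is the only use of (Q). Let $k=0$ and $\nu=\mu$, and let $T=\max(V+1,T_0)$, where $T_0$ comes from Lemma \ref{lem_recon} with $H=h_0$. For each local datum and each $i$, apply Lemma \ref{lem_discs} to $\chi_i$. This gives at most $\delta$ classes modulo $p^T$. If the datum isolates $P$, then one of them is the class of $y_{0,i}$, by Proposition \ref{prop_root}. Adding $a_i$ and applying Lemma \ref{lem_recon} recovers the $i$th coordinate of $P$. So each datum yields at most $\delta^N$ candidates. By Lemma \ref{lem_isolate}, the candidates include every rational periodic point with $a_P\leq\mu$. Corollary \ref{cor_count} finishes the computation.

\item It suffices to show that $a_P\leq2d-1$ when $N=1$. If $a_P>1$ and $n$ is the minimal period of $P$, then $P$ is a parabolic fixed point of $f^n$ over $\C$ with multiplier $1$ and $a_P-1$ attracting directions. These give $a_P-1$ distinct cycles of immediate basins for $f$. By Fatou's theorem each such cycle contains a critical point \cite[\S10]{Milnor}, and $f$ has at most $2d-2$ critical points. \qedhere
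\end{enumerate}
\end{proof}

For $k=1$ we must parametrize the curves $\chi_i=0$. We use the fact that a finite \'etale cover of degree less than $p$ of a closed disc over $\C_p$ is a disjoint union of copies of the disc. Indeed, the Galois closure of a connected component has degree prime to $p$, and tame finite \'etale Galois covers of a disc are trivial \cite[Theorem 6.3.2]{Berkovich}; see also \cite{DR}.

\begin{proof}[Proof of Theorem \ref{thm_curve}]
By Theorem \ref{thm_all} we may assume $N\geq2$. In this proof, polynomial means $(L\mu)^{O(1)}$, with $N$ and $D$ fixed.

\emph{Step 1: parameters.} Use Lemma \ref{lem_primes}(1) once to obtain a polynomial bound $\Pi$. Put $k=1$, $\nu=\mu^{N-1}$, $\theta=1$, $\ell=L^2$, and $B=0$. Then $r=2\ell$, and LLL allows $\eta=2^{D\ell}$. The right side of \eqref{eq_sieve} is $O(\ell)$, so \eqref{eq_sieve} holds whenever $p$ exceeds a constant $p_0$.

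Let $T=\max(V+1,\ell,T_0)$, where $T_0$ comes from Lemma \ref{lem_recon} with $H=h_0+\log(N(\nu+1)^N)$. This $H$ bounds the height of each $z_i$ and of $z_1+\sum\lambda_iz_i$ at a preperiodic point. Define $M$ and $\delta$ by \eqref{eq_precision}. These numbers are polynomial and do not depend on the prime used for the local data. We now choose that prime, by Lemma \ref{lem_primes}(1), with $p>\max(p_0,\delta)$ and $q$ polynomial.

By Lemma \ref{lem_isolate}, it is enough to fix a local datum and list all points $P$ that it isolates.

\emph{Step 2: roots in $\O$.} Write $\chi_i(t_0,X)=\sum_jc_j(X-y_{0,i})^j$, and let $j_0$ be the largest index maximizing $\abs{c_jp^{Tj}}$. This is the number of roots within $\abs{p}^T$ of $y_{0,i}$, so $1\leq j_0<p$ by Proposition \ref{prop_root}. The divided derivative of order $j_0-1$ multiplies $c_j$ by the integer $\binom{j}{j_0-1}$, which is a unit for $j=j_0$. So this derivative has exactly one root $\xi_i$ in the same disc. By uniqueness $\xi_i\in K_\p$. Thus $\xi_i\in\O$ and $\xi_i\equiv y_{0,i}\pmod{p^T}$.

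For every $i$ and every $0\leq j<\delta$, take the squarefree part of $\partial_X^j\chi_i$, make it monic in $X$, and remove the factor $X$ if it occurs. Let $\Psi\subset K[t,X]$ be the set of nonconstant polynomials obtained. Each $\xi_i$ is either zero or a root of $\psi(t_0,X)$ for some $\psi\in\Psi$. The polynomial
\begin{equation*}
\Omega(t)=\prod_{\psi\in\Psi}\psi(t,0)\,\disc_X\psi(t,X)
\end{equation*}
is nonzero and has polynomial size. Apply Lemma \ref{lem_discs} to $\Omega$ and $T$.

\emph{Step 3: points near a root of $\Omega$.} Suppose that $\Omega$ has a root within $\abs{p}^T$ of $t_0$. Then the class of $t_0$ modulo $p^T$ has been listed. From it, Lemma \ref{lem_recon} recovers the value of $z_1+\sum\lambda_iz_i$ at $P$, and hence $t_0$. We then find $P$ from the polynomials $\chi_i(t_0,X)$, as in the proof of Theorem \ref{thm_field}.

\emph{Step 4: all other points.} Otherwise, let $j$ be the least integer in $[0,T]$ such that $\Omega$ has no root within $\abs{p}^j$ of $t_0$. Let $c\in R$ represent $t_0$ modulo $p^{j+1}$. Either $j=0$, or the class of $t_0$ modulo $p^{j-1}$ has been listed. So there are at most $q+q^2T\deg\Omega$ possibilities for $(j,c)$, and we try each. Substitute $t=c+p^ju$. Then $t_0$ corresponds to some $u_0\in p\O$.

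Over the disc $\abs{u}\leq1$, each $\psi\in\Psi$ defines a finite \'etale cover of degree less than $p$. Hence $\psi$ is a product of factors $X-\varphi$ with $\varphi\in\C_p\langle u\rangle$. No $\varphi$ vanishes on the disc, because $\psi(t,0)$ does not, so $\abs{\varphi}$ is constant there. If $\xi_i\neq0$, choose such a function $\varphi_i$ with $\varphi_i(u_0)=\xi_i$. Then $\abs{\varphi_i}\leq1$. Its Taylor series at $u_0$ has coefficients in $K_\p$, since $\xi_i\in K_\p$ is a simple root. Therefore $\varphi_i\in\O\langle u\rangle$. If $\xi_i=0$, put $\varphi_i=0$. In both cases
\begin{equation}\label{eq_branch}
y_{0,i}\equiv\varphi_i(u_0)\pmod{p^\ell}.
\end{equation}

We can list polynomially many candidates for $\varphi_i$ modulo $(p^\ell,u^\ell)$. Indeed, $\psi(c,X)$ is separable, so $\partial_X\psi$ is invertible in $K[X]/(\psi(c,X))$. Implicit differentiation therefore expresses each of the first $\ell$ coefficients of $\varphi$ as a polynomial in $\varphi(0)$ over $K$, of polynomial size. So it suffices to know $\varphi(0)\in\O$ to polynomial precision, and Lemma \ref{lem_discs} applied to $\psi(c,X)$ lists the possibilities. We discard candidates that are not integral, include the zero polynomial, and lift the coefficients to $R$.

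Each $(N-1)$-tuple of candidates, together with $t=c+p^ju$, expresses $z$ as a polynomial in $u$ over $R$. It thus defines a $1$-chart. By \eqref{eq_branch} and because $u_0\in p\O$, the point $P$ lies on one of these polynomially many charts. By Step 1, Proposition \ref{prop_sieve} applies to each of them in polynomial time, and $P$ is on one of the resulting lists. Corollary \ref{cor_count} finishes the computation.
\end{proof}

\section{Running time and next steps}\label{sect_next}

\subsection{Running time}
The exponents above are large, and the algorithms have not been implemented. On typical inputs we expect the algorithm of \cite{Hutz} to be faster. The dimension has to be fixed in any polynomial bound, since the squaring map on $\P^N$ has $(3^{N+1}-1)/2$ preperiodic points over $\Q$.

The algorithm of Theorem \ref{thm_curve} does not itself decide whether its output is complete. There is, however, a sufficient condition that can be checked in time $(L\Pi q)^{O(1)}$. Suppose that, modulo some admissible prime, $df^n-\mathrm{id}$ has rank at least $N-1$ at every $\mathbb F_q$-rational fixed point of $f^n$, for all $n\leq\Pi$. Rank cannot increase under reduction, so $b_P=1$ for every rational periodic point. The output for $\mu=1$ is then all of $\Pre(f,K)$.

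\subsection{Next steps}
The left side of \eqref{eq_sieve} is linear in $\ell$, while LLL gives $\log\eta$ of order $\ell^k$. This is why we reach polynomial time on curves but not on charts of higher dimension. A polynomial time lattice algorithm with $\log\eta=O(\rho^{1/N})$ in rank $\rho$ would make Theorem \ref{thm_all} polynomial in dimension $N$. Since rational periods are at most $\Pi$, Theorem \ref{thm_curve} shows that a positive answer to the following geometric question would also give polynomial time for all maps, with $N$ and $D$ fixed.

\begin{ques*}
Is there a constant $C=C(N)$ such that $b_P\leq(nd)^C$ for every point $P$ of minimal period $n$ of every morphism of $\P^N_{\C}$ of degree $d\geq2$?
\end{ques*}

B\'ezout's theorem gives only $b_P\leq a_P\leq1+d^n+\cdots+d^{nN}$. For $N=2$, the question asks whether $f^n$ can be tangent to the identity to an order that is not polynomial in $nd$.

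\end{document}
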